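\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\tree{\mathcal{T}}
\def\fg{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fk{\mathfrak{k}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\vac{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\title[Character varieties and conformal blocks]{Character varieties and conformal blocks\\ by Frobenius reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected complex group. Manon proved that the algebra of conformal blocks of a maximally singular stable curve of genus $g$ is a Rees algebra of the coordinate ring of the character variety $\mathcal{X}(F_g,G)$, so that this variety is dense and open in a degeneration of the moduli space of $G$-bundles. We give a short proof of this theorem and of its parabolic version. We use the defining relations of the vacuum module, its integrability, and Frobenius reciprocity. The factorization theorem is not needed.
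\end{abstract}

\maketitle

\section{Introduction}

We give a direct way to read conformal blocks as functions on a character variety. The conformal blocks of all levels on a stable curve $C$ of genus $g$ form a graded algebra $V_C(G)$. The scheme $M_C(G)=\Proj V_C(G)$ is the moduli space of semistable $G$-bundles when $C$ is smooth, and it varies flatly with $C$ \cite{M2}. Let $C_\Gamma$ be the maximally singular curve whose dual graph is the trivalent graph $\Gamma$, and let $\mathcal{X}(F_g,G)$ be the affine quotient of $G^g$ by conjugation. Our subject is the main theorem of \cite{M1}.

\begin{theorem}[{Manon, \cite[Theorem 1.1]{M1}}]\label{main}
Let $G$ be a simple, simply connected complex group. Then $V_{C_\Gamma}(G)$ is a Rees algebra of $\C[\mathcal{X}(F_g,G)]$, and $M_{C_\Gamma}(G)$ contains $\mathcal{X}(F_g,G)$ as a dense open subscheme.
\end{theorem}

The proof in \cite{M1}, which is the only one we know of, cuts the curve into its components. It starts from the factorization theorem of Tsuchiya, Ueno, and Yamada \cite{TUY}, and from Beauville's description of conformal blocks in genus $0$ \cite{B}. These are statements about vector spaces with fixed weights. Manon makes them into statements about algebras by expressing the product of $\C[G]$ through intertwiners between its Peter--Weyl summands. He then glues the Rees algebras of the components by a GIT quotient, and compares the result with a parallel gluing of the character variety.

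Our approach treats all nodes and all weights at once. Let $\fa\subset\tilde\fa$ be the Lie algebras of $\fg$-valued functions on the punctured curve and on its normalization. A conformal block of level $L$ is an $\fa$-invariant linear form on a product $\cH_L$ of vacuum modules. The larger algebra $\tilde\fa$ acts on $\cH_L$ and on $\C[G^{E(\Gamma)}]$, and there are two evaluation maps,
\begin{equation}\label{idea}
\Hom_{\fa}(\cH_L,\C)\longleftarrow \Hom_{\tilde\fa}(\cH_L,\C[G^{E(\Gamma)}])\longrightarrow \C[\mathcal{X}(F_g,G)].
\end{equation}
The left map evaluates at the identity of $G^{E(\Gamma)}$, and is bijective by Frobenius reciprocity. The right map evaluates at the vacuum vector. It is injective because this vector generates $\cH_L$, and its image is read off from the relations of $\cH_L$. Evaluation respects products, so there is nothing to compute in comparing the two multiplications.

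Marked points require no further argument. Let $U\subset G$ be a maximal unipotent subgroup, and put
\[
M_{g,n}(G)=\Spec\C[G^g\times G^n]^G,\qquad P_{g,n}(G)=\Spec\C[M_{g,n}(G)]^{U^n}.
\]
Here $G$ acts on $G^g$ by conjugation and on $G^n$ from the left, while $U^n$ acts on $G^n$ from the right. The algebras $W_{C,\vec p}(G)$ and $V_{C,\vec p}(G)$ of extended and ordinary conformal blocks are recalled in Section \ref{blocks}. We prove the following statement, which includes \cite[Theorem 1.5]{M1}. Theorem \ref{main} is the case $n=0$, $C=C_\Gamma$.

\begin{theorem}\label{general}
Let $(C,\vec p)$ be a stable curve of genus $g$ with $n\geq0$ marked points, whose normalization is a disjoint union of projective lines. Then $W_{C,\vec p}(G)$ is a Rees algebra of $\C[M_{g,n}(G)]$, and $V_{C,\vec p}(G)$ is a Rees algebra of $\C[P_{g,n}(G)]$. The schemes $M_{g,n}(G)$ and $P_{g,n}(G)$ are dense and open in $\Proj W_{C,\vec p}(G)$ and $\Proj V_{C,\vec p}(G)$, respectively.
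\end{theorem}

The filtration is the one in \cite{M1}, given by one valuation for each component of $C$. For $G=SL_2(\C)$ we also recover its description by paths in $\Gamma$, which is \cite[Theorem 1.2]{M1}.

\subsection{Remarks on earlier work}

Both maps in (\ref{idea}) have precedents. On $\mathbb{P}^1$, the use of the relations of the vacuum module to describe blocks by a nilpotent operator is Beauville's \cite[Section 4]{B}. Reading this operator as a valuation is Manon's idea, and the graph model of Section \ref{scheme} is found in \cite{FL} and \cite{M1}. Dividing by the functions which vanish above a node is a familiar step in proofs of factorization, see \cite{TUY} and \cite{L}. The link between factorization and functions of the gluing parameter at a node is also known, and is used on the stack of $G$-bundles by Belkale and Gibney \cite{BG} and by Wilson \cite{W}. In that language Theorem \ref{main} concerns the bundles which are trivial on the normalization. We do not need the stack, or the theorem of Belkale and Fakhruddin \cite{BF} which identifies blocks with sections on it. Our contribution is to use the middle term of (\ref{idea}), undecomposed, to prove the theorem in one step.

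Finite generation is not asserted in Theorems \ref{main} and \ref{general}, and is not used here. It was proved for classical $G$ by Zhang and Zhou \cite{ZZ}, following \cite{BG}, \cite{MY}, and \cite{W}. We do not revisit the skein presentations or the boundary stratifications of \cite{M1}.

\subsection{Outline of the paper}

Sections \ref{graphs}, \ref{scheme}, and \ref{blocks} fix notation and define the two algebras to be compared. The proof of Theorem \ref{general} is Section \ref{fiber}. Section \ref{sl2} is an application to $SL_2(\C)$.

\section{Graphs and curves}\label{graphs}

Fix $(C,\vec p)$ as in Theorem \ref{general}. Its dual graph $\Gamma$ has a vertex $v\in V(\Gamma)$ for each component $C_v\cong\mathbb{P}^1$ of the normalization $\tilde C$, and an edge $e\in E(\Gamma)$ for each node. It is connected, with first Betti number $g$. Call the two preimages of a node $e^+$ and $e^-$, and let $S\subset\tilde C$ consist of all the points $e^\pm$ and $p_i$.

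Choose a point $q_v\in C_v\setminus S$ for each $v$, and a coordinate $z$ on $C_v$ with its pole at $q_v$. With $\fg=Lie(G)$, set
\begin{align*}
\tilde\fa&=\fg\otimes\C[\tilde C\setminus\vec q\,]=\bigoplus_{v\in V(\Gamma)}\fg[z],\\
\fa&=\fg\otimes\C[C\setminus\vec q\,]=\{\xi\in\tilde\fa \mid \xi(e^+)=\xi(e^-)\text{ for all }e\}.
\end{align*}
We compare these Lie algebras with the Lie algebras $\tilde\fd$ and $\fd$ of the groups
\[
\tilde D=G^S,\qquad D=\{k\in G^S\mid k_{e^+}=k_{e^-}\text{ for all }e\}.
\]
Both groups are products of copies of $G$, so they are connected and simply connected. By Lagrange interpolation, evaluation on $S$ is a surjection $\ev:\tilde\fa\to\tilde\fd$, and $\fa=\ev^{-1}(\fd)$. Its kernel $\fk$ is therefore contained in $\fa$, and
\begin{equation}\label{quot}
\tilde\fa/\fk=\tilde\fd,\qquad \fa/\fk=\fd.
\end{equation}

\section{The scheme $M_{g,n}(G)$ and its filtration}\label{scheme}

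\subsection{The graph model}

The group $\tilde D$ acts on $Y=G^{E(\Gamma)}\times G^n$ by
\[
k\cdot(x,y)=\big((k_{e^+}x_ek_{e^-}^{-1})_e,\ (k_{p_i}y_i)_i\big).
\]
So $\tilde\fa$ acts on $\C[Y]$ by derivations, through $\ev$. The subgroup $D$ preserves $\{1\}\times G^n$, which we identify with $G^n$. These actions commute with the right action of $G^n$ on $y$. We regard $G^{V(\Gamma)}$ as the subgroup of those $k\in\tilde D$ which are constant on each $S\cap C_v$, and we put $A=\C[Y]^{G^{V(\Gamma)}}$. Equivalently, $A$ consists of the functions killed by the constants $\fg^{V(\Gamma)}\subset\tilde\fa$.

\begin{lemma}\label{gauge}
There is a $G^n$-equivariant isomorphism $A\cong\C[M_{g,n}(G)]$.
\end{lemma}

\begin{proof}
Fix a spanning tree $\tree$ with root $v_0$. Let $Y_\tree\cong G^g\times G^n$ be the locus where $x_e=1$ for all $e\in\tree$, and let $G'\subset G^{V(\Gamma)}$ be the normal subgroup where $k_{v_0}=1$. Solving $k_{e^+}x_ek_{e^-}^{-1}=1$ along $\tree$, outward from $v_0$, shows that the action map $G'\times Y_\tree\to Y$ is an isomorphism. Hence $\C[Y]^{G'}=\C[Y_\tree]$. The diagonal copy of $G$ is a complement to $G'$, and it acts on $Y_\tree$ as in the definition of $M_{g,n}(G)$.
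\end{proof}

\subsection{The filtration}

Let $X_\theta\in\fg$ be a root vector for the highest root $\theta$, and let $\partial_v\in\tilde\fa$ be the element $X_\theta z$ of the $v$-th summand. Since $\ev(\partial_v)$ is a nilpotent element of $\tilde\fd$, it acts locally nilpotently on $\C[Y]$. Thus $\exp(\tau\partial_v)$ is an injective ring homomorphism from $\C[Y]$ to the domain $\C[Y][\tau]$. Let $\nu_v(f)$ be the degree in $\tau$ of $\exp(\tau\partial_v)f$. This is a valuation, with the sign convention of a degree.

\begin{definition}
For $L\geq 0$, let
\[
\cF_L=\{f\in A\mid \partial_v^{L+1}f=0\text{ for all }v\}=\{f\in A\mid \nu_v(f)\leq L\text{ for all }v\}.
\]
\end{definition}

These spaces are increasing and $G^n$-stable, their union is $A$, and they satisfy $1\in\cF_0$ and $\cF_L\cF_{L'}\subset\cF_{L+L'}$. The associated Rees algebra is $\bigoplus_L\cF_Lt^L\subset A[t]$.

\section{The algebra of conformal blocks}\label{blocks}

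\subsection{The vacuum module}

Let $H_L$ be the integrable highest weight module of weight $0$ and level $L$ for the affine Kac--Moody algebra $\hat\fg$. Taking $z^{-1}$ as the loop parameter makes $\fg[z]$ a subalgebra of $\hat\fg$. We use two textbook properties of $H_L$.

\begin{enumerate}
\item[(H1)] (Relations) As a $\fg[z]$-module, $H_L$ is the quotient of the enveloping algebra $\mathcal{U}(\fg[z])$ by the left ideal generated by $\fg$ and $(X_\theta z)^{L+1}$. The class of $1$ is the highest weight vector.
\item[(H2)] (Integrability) If $X$ is $G$-conjugate to $X_\theta$ and $h\in\C[z]$, then $Xh$ acts locally nilpotently on $H_L$.
\end{enumerate}

\noindent
Property (H1) is the usual construction of $H_L$, see \cite[(1.6), (3.4)]{B} or \cite[Corollary 10.4]{K}. For (H2), the $X_\theta z^j$ are commuting real root vectors, and each is locally nilpotent on an integrable module \cite[Section 3.8]{K}. The action of $G$ on $H_L$ carries this over to the conjugates of $X_\theta$.

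Let $\cH_L=\bigotimes_{v\in V(\Gamma)}H_L$. This is an $\tilde\fa$-module, generated by the product $\vac_L$ of the highest weight vectors. Let $c:\cH_{L+L'}\to\cH_L\otimes\cH_{L'}$ be the module map with $c(\vac_{L+L'})=\vac_L\otimes\vac_{L'}$.

\subsection{Conformal blocks and their multiplication}

\begin{definition}\label{defW}
Let $W(L)=[\cH_L^*\otimes\C[G^n]]^{\fa}$, the space of $\fa$-linear maps $\cH_L\to\C[G^n]$ of finite rank. The algebra $W_{C,\vec p}(G)$ is $\bigoplus_{L\geq0}W(L)$ with the product
\begin{equation}\label{product}
\varphi\varphi'=m\circ(\varphi\otimes\varphi')\circ c,
\end{equation}
where $m$ is multiplication of functions. The algebra $V_{C,\vec p}(G)$ is its subalgebra of right $U^n$-invariants.
\end{definition}

These are the algebras of \cite[Sections 6.1 and 7.2]{M1}. Indeed, decomposing $\C[G^n]$ writes $W(L)$ as the sum of the spaces $V_{C,\vec p}(\vec\lambda,L)\otimes V(\vec\lambda^*)$, where $V(\vec\lambda)=\bigotimes_iV(\lambda_i)$ and $V_{C,\vec p}(\vec\lambda,L)=[\cH_L^*\otimes V(\vec\lambda)]^\fa$ is the space of conformal blocks. Only weights in the level $L$ alcove contribute, see Remark \ref{alcove}. As usual on a reducible curve, we place an auxiliary point on every component so that $C\setminus\vec q$ is affine. Our proof applies to every choice of these points.

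\section{The fiber over a stable curve}\label{fiber}

The first lemma lets us pass from Lie algebras to groups.

\begin{lemma}\label{finite}
The $\tilde\fd$-module $N_L=\cH_L/\fk\cH_L$ is finite dimensional. It is therefore a representation of $\tilde D$.
\end{lemma}

\begin{proof}
The conjugates of $X_\theta$ span a non-zero ideal of $\fg$, so they contain a basis of $\fg$. Placing one member of this basis at one point of $S$, in all possible ways, gives a basis $\xi_1,\ldots,\xi_r$ of $\tilde\fd$. Each $\xi_j$ is the image of an element $Xh$ as in (H2), so it acts locally nilpotently on $N_L$. If $u$ is the class of $\vac_L$, the Poincar\'e--Birkhoff--Witt theorem gives
\[
N_L=\C[\xi_1]\,\C[\xi_2]\cdots\C[\xi_r]\,u.
\]
Each factor $\C[\xi_j]$ takes finite dimensional subspaces to finite dimensional subspaces.
\end{proof}

The second lemma is Frobenius reciprocity. When $n=0$ we have $Y=\tilde D/D$, and it takes its usual form.

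\begin{lemma}\label{frob}
For a finite dimensional representation $N$ of $\tilde D$, restriction of functions to $\{1\}\times G^n$ is a bijection $\Hom_{\tilde D}(N,\C[Y])\to\Hom_D(N,\C[G^n])$.
\end{lemma}

\begin{proof}
We must show that a $D$-equivariant morphism $\psi:G^n\to N^*$ extends uniquely to a $\tilde D$-equivariant morphism $\Psi:Y\to N^*$. Let $\sigma(x)\in\tilde D$ have entry $x_e$ at each $e^+$ and $1$ elsewhere. Then $(x,y)=\sigma(x)\cdot(1,y)$, which forces
\[
\Psi(x,y)=\sigma(x)\psi(y).
\]
To see that this morphism is equivariant, let $k\cdot(x,y)=(x',y')$. The element $d=\sigma(x')^{-1}k\sigma(x)$ takes $(1,y)$ to $(1,y')$, so it lies in $D$. Hence $k\Psi(x,y)=\sigma(x')d\psi(y)=\sigma(x')\psi(y')=\Psi(x',y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $T_L=\Hom_{\tilde\fa}(\cH_L,\C[Y])$, and consider
\[
W(L)\xleftarrow{\ \rho\ }T_L\xrightarrow{\ \epsilon\ }\cF_L,
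\]
where $\rho$ restricts functions to $\{1\}\times G^n$, and $\epsilon(\Phi)=\Phi(\vac_L)$.

The ideal $\fk$ acts by zero on $\C[Y]$ and on $\C[G^n]$. So by (\ref{quot}) and Lemma \ref{finite},
\[
T_L=\Hom_{\tilde\fd}(N_L,\C[Y]),\qquad W(L)=\Hom_{\fd}(N_L,\C[G^n]).
\]
Since $\tilde D$ and $D$ are connected, Lemma \ref{frob} shows that $\rho$ is a bijection.

By (H1), applied to each factor of $\cH_L$, to give $\Phi\in T_L$ is to give a function $\Phi(\vac_L)\in\C[Y]$ which is killed by $\fg^{V(\Gamma)}$ and by every $\partial_v^{L+1}$. This says that $\epsilon$ is a bijection onto $\cF_L$.

As $\tilde\fa$ acts on $\C[Y]$ by derivations, formula (\ref{product}) also defines a product on $\bigoplus_LT_L$. The map $\rho$ respects products because restriction of functions does, and $\epsilon$ respects them because $c(\vac_{L+L'})=\vac_L\otimes\vac_{L'}$. Both commute with the right action of $G^n$. We obtain isomorphisms of graded algebras
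\[
W_{C,\vec p}(G)\cong\bigoplus_{L\geq0}\cF_Lt^L,\qquad V_{C,\vec p}(G)\cong\bigoplus_{L\geq0}\cF_L^{U^n}t^L.
\]
By Lemma \ref{gauge}, these are Rees algebras of $\C[M_{g,n}(G)]$ and $\C[P_{g,n}(G)]$.

Let $R\subset B[t]$ be either Rees algebra, with $B=A$ or $A^{U^n}$. Then $R$ is a domain containing $t$, and $R[t^{-1}]=B[t,t^{-1}]$ because the filtration is exhaustive. So the open set $t\neq0$ in $\Proj R$ is $\Spec B$. It is dense because $\Proj R$ is irreducible.
\end{proof}

\begin{remark}\label{alcove}
For the comparison of definitions, we check the known fact that $V_{C,\vec p}(\vec\lambda,L)=0$ unless $\lambda_i(\theta^\vee)\leq L$ for all $i$. If this space is non-zero, then $N_L$ has a non-zero quotient $V(\lambda_i)\otimes N'$, where $N'$ is a representation of $G^{S\setminus\{p_i\}}$. Work on the component $C_v$ containing $p_i$, and put $w=z-z(p_i)$. The vector $\vac_L$ is killed by $(X_\theta w)^{L+1}$, since it is killed by $X_\theta$ and $(X_\theta z)^{L+1}$. Its image is thus an injective $\fg$-map $V(\lambda_i)^*\to N'$ whose values are killed by $(X_\theta w)^{L+1}$. One of these values is a non-zero vector of $\theta^\vee$-weight $-\ell$, where $\ell=\lambda_i(\theta^\vee)$. As $w$ is non-zero at the other points of $S\cap C_v$, the elements $X_\theta w$, $\theta^\vee$, $X_{-\theta}w^{-1}$ act on $N'$ as an $sl_2$-triple. So $(X_\theta w)^\ell$ is injective in weight $-\ell$, and $\ell\leq L$.
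\end{remark}

\section{Paths and conformal blocks for $SL_2(\C)$}\label{sl2}

Let $G=SL_2(\C)$, $n=0$, and let $\Gamma$ be trivalent. A closed path in $\Gamma$ defines an element of $A$, the trace of the product of the $x_e^{\pm1}$ along it. Let $F_\Gamma(L)$ be the span of the products of traces whose paths pass at most $L$ times in total through each vertex.

\begin{proposition}[{\cite[Theorem 1.2]{M1}}]
We have $\cF_L=F_\Gamma(L)$, so $V_{C_\Gamma}(SL_2(\C))$ is the Rees algebra of the filtration $F_\Gamma$. The scheme $M_{C_\Gamma}(SL_2(\C))$ is a projective compactification of $\mathcal{X}(F_g,SL_2(\C))$.
\end{proposition}

\begin{proof}
At a passage through $v$ from $s\in S$ to $s'\in S$, the map $\exp(\tau\partial_v)$ inserts the matrix $1\pm\tau(z(s)-z(s'))X_\theta$ into the trace. This is linear in $\tau$, so $F_\Gamma(L)\subset\cF_L$.

For the converse, decompose $\C[Y]$ under $\tilde D$ into the summands
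\[
Q_a=\bigotimes_{s\in S}\mathrm{Sym}^{a(s)}\C^2,\qquad a:E(\Gamma)\to\Z_{\geq0},\quad a(e^\pm)=a(e).
\]
The projections to the summands preserve $\cF_L$, so it suffices to treat a non-zero $f\in\cF_L\cap Q_a$. View $Q_a$ as a space of polynomials in vectors $w_s\in\C^2$. By the first fundamental theorem for $SL_2(\C)$, its invariants are spanned by monomials in the brackets $\det(w_s,w_{s'})$, with $s\neq s'$ on one component. Each component carries three points of $S$, so $a$ determines the exponents. Thus $f$ is a multiple of a single monomial $f_a$, which has $\ell_v=\frac12\sum_{s\in S\cap C_v}a(s)$ brackets from $C_v$. Under $\exp(\tau\partial_v)$ each of these has degree exactly one in $\tau$, since $z(s)\neq z(s')$, and the other brackets are fixed. Hence $\ell_v=\nu_v(f)\leq L$.

Now $Q_a$ lies in the image of the equivariant map $\bigotimes_e(\C^2\otimes\C^2)^{\otimes a(e)}\to\C[Y]$ which multiplies matrix entries. By complete reducibility, $f$ is the image of a $G^{V(\Gamma)}$-invariant tensor. By the first fundamental theorem again, such tensors are spanned by those which pair off the $2\ell_v$ factors $\C^2$ at each vertex. Up to sign, a pairing maps to a product of traces with $\ell_v$ passages through $v$. So $f\in F_\Gamma(L)$.

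For projectivity we follow \cite{M1}. Filtering $\C[Y]$ by degree in the matrix entries gives the graded domain $\bigotimes_e\C[x_e]/(\det x_e)$. So $f_af_b$ is a non-zero multiple of $f_{a+b}$ plus terms of lower degree. The pairs $(a,L)$ for which $f_a$ exists and lies in $\cF_L$ are given by the triangle inequalities at each vertex, $\ell_v\in\Z$, and $\ell_v\leq L$. They form a finitely generated semigroup by Gordan's lemma. By induction on degree, the elements $f_at^L$ attached to its generators generate the Rees algebra, whose level $0$ part is $\C$.
\end{proof}

\end{document}
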